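\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\textsf{STEP #1:}}

\begin{document}

\title[Circuit martingales]{Circuit martingales -- the Markov peacock problem has no canonical solution in the plane}
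\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the real line, every weakly continuous peacock is the marginal flow of a canonical strong Markov martingale, which depends continuously on the peacock (Kellerer, Lowther). We show that this theory has no counterpart in dimension $d\ge2$. First, no Borel map produces a Markov martingale from its marginals, even if the map only has to succeed on peacocks that have exactly one Markov martingale. This rules out closed classes of Markov martingales in the role of Kellerer's Lipschitz kernels, Borel uniqueness classes, Borel approximation schemes and lower semicontinuous variational principles. Second, the planar peacocks that admit a strong Markov martingale do not form a Borel set, so no Borel condition on the marginals characterizes them.

Both results rest on a simulation of infinite Boolean circuits by planar martingales, in which the Markov property evaluates countable disjunctions.
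\end{abstract}

\maketitle

\section{Introduction}

A family $\mu=(\mu_t)_{t\in[0,1]}$ of probability measures on $\R^d$ with finite first moments is a \emph{peacock} if $t\mapsto\int\varphi\de\mu_t$ is non-decreasing for every convex function $\varphi$. A \emph{solution} of the peacock problem for $\mu$ is the law of a martingale $X$ with $\Law(X_t)=\mu_t$ for all $t$. Solutions exist in every dimension \cite{HR13}. What one wants in addition is a solution that is Markov, and a systematic way to obtain it from the marginals.

On the line there are complete answers. Kellerer \cite{Ke72} found a Markov solution for every peacock. His proof uses the Markov martingales with Lipschitz kernels, a class that is closed under weak limits and yet large enough to solve every peacock. Lowther \cite{Lo08} showed that a weakly continuous peacock has exactly one solution in a certain class of strong Markov processes, and that this solution depends continuously on the peacock. Further constructions for arbitrary real peacocks followed, among them the shadow martingales of Br\"uckerhoff, Huesmann and Juillet \cite{BHJ22}, which are mixtures of Markov martingales.

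For $d\ge2$ Lipschitz kernels need not exist \cite{Ju16}, and the search for a substitute has been a recurring theme \cite{BHS16,BBHK20,BJ22,BPS22,PRS22}. We prove that there is none. The following special case of our results shows what is meant.

\begin{corollary}\label{cor:intro}
Let $d\ge2$ and let $\mathcal K$ be any class of Markov martingales in $\R^d$ that is closed under convergence of finite-dimensional distributions. Then there is a compactly supported, weakly continuous peacock that has exactly one Markov solution, and this solution is not in $\mathcal K$.
\end{corollary}

\begin{remark}\label{rem:conv}
Unless stated otherwise, \emph{Markov} refers to the natural filtration $\F_t=\sigma(X_s:s\le t)$. Let $(\bar\F_t)$ be its right-continuous, complete augmentation. We call a c\`adl\`ag process \emph{strong Markov} if for every time $r$ and every bounded Borel function $f$ there is a Borel function $G$ such that
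\begin{equation}\label{eq:strong}
\E[f(X_r)\mid\bar\F_\tau]=G(\tau,X_\tau)
\end{equation}
for all $(\bar\F_t)$-stopping times $\tau\le r$. We call it \emph{$\bar\F$-Markov} if this holds for constant $\tau$. Strong Markov implies $\bar\F$-Markov, which implies Markov.
\end{remark}

The mechanism is simple to describe. A planar martingale can carry a bit of information to smaller and smaller spatial scales, until the bit is invisible at time $1/2$, and then bring it back. A Markov martingale must lose the bit, unless it was deposited at some finite scale on the way. Thus the Markov property evaluates the statement ``there is an $i$ such that the $i$-th deposit took place''. We show that such statements can be negated and nested, while all visible bits stay independent and fair at all times. In this way the Markov solution can be made to compute any Borel set.

\subsection{Main results}

Put $Q=[-3,3]^d$. Let $\PP^d$ be the set of weakly continuous peacocks supported in $Q$. It is a Polish space under the metric $\sup_t\mathcal W_1(\mu_t,\mu'_t)$. Our first result says that not even the joint law of the two endpoints of a Markov solution can be obtained in a Borel way.

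\begin{theorem}\label{thm:noselect}
Let $d\ge2$ and let $\Phi:\PP^d\to\mathcal P(Q\times Q)$ be a Borel map. Then there is $\mu\in\PP^d$ that has exactly one Markov solution $\pi$, and $\Phi(\mu)\neq\Law_\pi(X_0,X_1)$.
\end{theorem}

For $d=1$, in contrast, Lowther's solution gives a continuous map. Theorem \ref{thm:noselect} follows from a universality statement.

\begin{theorem}\label{thm:universal}
Let $B\subset\{0,1\}^\N$ be a Borel set and $\eps>0$. There are a continuous map $z\mapsto\mu^z$ from $\{0,1\}^\N$ to $\PP^2$ and a polynomial $\phi$ such that each $\mu^z$ has exactly one Markov solution $\pi^z$, and
\[
\big|\E_{\pi^z}[\phi(X_0,X_1)]-1_B(z)\big|\le\eps\qquad\text{for all }z.
\]
\end{theorem}

For the strong Markov property it is known that solutions can fail to exist: Pammer, Robinson and Schachermayer \cite{PRS22}, who work with augmented filtrations, give a counterexample in $\R^4$. It is then natural to ask for a necessary and sufficient condition. Our second main result shows that no Borel condition will do, already in the plane. A \emph{tree} is a non-empty set of finite sequences of positive integers that is closed under taking initial segments. The trees form a compact space $\mathrm{Tr}$ in the product topology.

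\begin{theorem}\label{thm:nocriterion}
There is a continuous map $T\mapsto\mu^T$ from $\mathrm{Tr}$ to $\PP^2$ with the following properties.
\begin{enumerate}
\item[(i)] If $T$ has an infinite branch, then $\mu^T$ has a strong Markov solution.
\item[(ii)] If $T$ has no infinite branch, then $\mu^T$ has no $\bar\F$-Markov solution.
\end{enumerate}
Hence, for $d\ge2$, every analytic subset of $\{0,1\}^\N$ is a continuous preimage of the set of $\mu\in\PP^d$ that have a strong Markov solution. In particular this set is not Borel. The same holds for $\bar\F$-Markov solutions.
\end{theorem}

The method is not confined to martingales. Call a process a \emph{representation} of a curve $(\nu_t)$ of measures if it has these marginals and absolutely continuous paths. On the line, the Markov-quantile process of Boubel and Juillet is a canonical Markov representation, and they ask for an analogue in other spaces \cite{BJ22,BJ21}. Let $\mathsf C^d$ be the compact space of $2$-Lipschitz curves $[0,1]\to(\mathcal P(Q),\mathcal W_2)$.

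\begin{theorem}\label{thm:curves}
Let $d\ge2$ and let $\Phi:\mathsf C^d\to\mathcal P(Q\times Q)$ be a Borel map. Then some $\nu\in\mathsf C^d$ has, in law, exactly one Markov representation $X$, and $\Phi(\nu)\ne\Law(X_0,X_1)$.
\end{theorem}

\begin{remark}
We neither assume nor decide whether every peacock in $\R^d$ has a Markov solution for its natural filtration. Theorem \ref{thm:noselect} says that a proof of existence cannot deliver a Borel solution. The marginals in our examples are singular, and we claim nothing about peacocks with smooth densities.
\end{remark}

\subsection{Consequences for the known methods}\label{ss:methods}

We regard the set $\MM(\mu)$ of all solutions for $\mu\in\PP^d$ as a subset of the compact metrizable space $\LL=\mathcal P(Q^{\mathbb Q\cap[0,1]})$; see Section \ref{sec:prelim}. Without the Markov requirement a Borel choice of a solution is possible, because $\MM(\mu)$ is compact (compare \cite[Section 5.2]{BHJ22}). With it, even set-valued recipes fail.

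\begin{corollary}\label{cor:methods}
Let $d\ge2$ and let $\mathcal R\subset\PP^d\times\LL$ be a Borel set with $\sigma$-compact sections $\mathcal R_\mu$. Then some $\mu\in\PP^d$ has exactly one Markov solution $\pi$, and $\mathcal R_\mu\ne\{\pi\}$.
\end{corollary}

Besides Corollary \ref{cor:intro}, this contains the following statements.
\begin{enumerate}
\item[(a)] \emph{Uniqueness classes.} If a Borel set $\mathcal K\subset\LL$ of Markov martingales contains at most one solution for each peacock, then it contains none for some peacock that has a Markov solution. So Lowther's existence and uniqueness theorem has no planar version.
\item[(b)] \emph{Approximation.} For any Borel maps $\Phi_n:\PP^d\to\LL$, there is $\mu$ with a unique Markov solution to which $\Phi_n(\mu)$ does not converge. For instance, $\Phi_n(\mu)$ may concatenate one-step martingales along a partition, with the partition and the steps depending on $\mu$ in any Borel way. Iterating such limits does not help, since pointwise limits of Borel maps are Borel.
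\item[(c)] \emph{Optimization.} If $J:\PP^d\times\LL\to[-\infty,\infty]$ is Borel, and lower semicontinuous in the second variable, then there is $\mu$ with a unique Markov solution such that $J(\mu,\cdot)$ has a non-Markov minimizer on $\MM(\mu)$.
\end{enumerate}

\subsection{Outline}

Section \ref{sec:lit} discusses earlier work and Section \ref{sec:prelim} collects the facts we use. The proofs have three parts.
\begin{itemize}
\item In Section \ref{sec:circuits} we introduce circuits, which are systems of random bits updated at countably many times, and three ways of combining them.
\item In Section \ref{sec:embed} we attach a planar peacock to every circuit, and show that its Markov solutions obey the rules of the circuit.
\item In Section \ref{sec:borel} we build circuits that compute a given Borel set. In Section \ref{sec:strong} we build circuits that detect an infinite branch.
\end{itemize}
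Section \ref{sec:curves} contains the proof of Theorem \ref{thm:curves}.

\section{Related literature}\label{sec:lit}

The monograph \cite{HPRY11} describes many solutions for special real peacocks, and \cite{BPS22} surveys the theorems of Kellerer and Lowther. A short proof of Kellerer's theorem is given in \cite{BHS16}, which ends with the question of a multidimensional version. Stretched Brownian motion was proposed as a possible route in \cite{BBHK20}.

The closest earlier work is \cite{PRS22}. It shows that, after a Gaussian regularization, every weakly continuous square-integrable peacock in $\R^d$ is solved by a strong Markov diffusion. The proof uses a compactness theorem for a class of diffusions, and Corollary \ref{cor:intro} shows that such an argument cannot cover all peacocks. The counterexample of \cite{PRS22} was mentioned above. From it we take the idea of obstructing the $\bar\F$-Markov property by a non-trivial germ at time zero. Pitcho \cite{Pi26} gives conditions under which making a process Markov at more and more times leads to a Markov limit.

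Several of our ingredients are known in other settings. That information can disappear into small scales underlies the standard example showing that the Markov property is not weakly closed \cite{BHS16}, and also Depauw's vector field \cite{De03}. Martingales whose drift is compensated by rare jumps are common in the peacock literature, e.g.\ \cite{MY02}. Our switch is a variant of the device by which the programs of Barrington \cite{Ba89} and of Ben-Or and Cleve \cite{BC92} compute with registers of unknown content. The use of non-Borel sets to show that no recipe or criterion exists follows work such as \cite{DK91,FRW11}. Non-Borel value functions in classical optimal transport with Borel costs are studied in \cite{To26}. We know of no earlier result of this type for the peacock problem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\N=\{1,2,\dots\}$. For any solution $\pi$ and $s\le t$,
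\begin{equation}\label{eq:L2}
\E_\pi|X_t-X_s|^2=\int|x|^2\de\mu_t-\int|x|^2\de\mu_s .
\end{equation}
So a solution for $\mu\in\PP^d$ has a c\`adl\`ag version and is determined by its restriction to rational times, which is an element of $\LL$. The set $\{(\mu,\pi):\pi\in\MM(\mu)\}$ is closed in $\PP^d\times\LL$. By \eqref{eq:L2}, convergence in this set implies convergence of all finite-dimensional distributions. Since $\R^2$ embeds in $\R^d$, it suffices to construct all examples in the plane.

Two laws are \emph{$\eps$-close} if they differ by at most $\eps$ on every event. We use the following consequence of successive maximal coupling. If the conditional law of the $i$-th bit of a sequence, given the preceding bits, is $\eps_i$-close to the fair law, then the sequence is $\sum_i\eps_i$-close to a sequence of independent fair bits.

\subsection{Descriptive set theory}

We need four results from \cite{Kec95}. All spaces are Polish.
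\begin{enumerate}
\item[(D1)] For every countable ordinal $\alpha\ge1$, some Borel subset of $\{0,1\}^\N$ is not in the Borel class $\mathbf\Sigma^0_\alpha$ (Theorem 22.4). This class is stable under countable unions and continuous preimages.
\item[(D2)] If a Borel subset of a product has $\sigma$-compact sections, then its projection is Borel, and it contains the graph of a Borel map defined on the projection (Theorem 18.18).
\item[(D3)] Every analytic subset of $\{0,1\}^\N$ is a continuous preimage of the set of trees with an infinite branch (Theorem 27.1). Some analytic sets are not Borel.
\item[(D4)] Disjoint analytic sets can be separated by a Borel set (Theorem 14.7).
\end{enumerate}
By (D4), a real Borel function $M$ on a standard Borel space that is constant on the fibres of a Borel map $\psi$ equals $G\circ\psi$ for a Borel function $G$. Indeed, separate $\psi(\{M\le q\})$ from $\psi(\{M>q\})$ by a Borel set $A_q$ for each rational $q$, and put $G(x)=\inf\{q:x\in A_q\}$ where this is finite.

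\section{Circuits}\label{sec:circuits}

\subsection{Circuits and their runs}

\begin{definition}
A circuit consists of countably many gates and countably many wires, as follows.
\begin{enumerate}
\item[(i)] Each gate $g$ occupies an interval $I_g=[a_g,b_g]\subset[0,1]$ with $a_g<b_g$. These intervals have disjoint interiors and dense union. A time that lies in no open interval $(a_g,b_g)$ is a cut.
\item[(ii)] Each wire $e$ is live during an interval $[s_e,t_e]$, possibly a single point. Here $s_e$ is $0$ or some $b_g$, and $t_e$ is $1$ or some $a_g$. The wire is an output of $g$ if $s_e=b_g$, it is an input of $g$ if $t_e=a_g$, and it passes $g$ if $I_g\subset[s_e,t_e]$. The wires live at $0$ and at $1$ are the inputs and the outputs of the circuit. Only finitely many wires are live at $0$, at $1$, and at each endpoint of a gate.
\item[(iii)] Each gate is either rigid or free. A rigid gate carries a probability kernel $\kappa_g$, from bit patterns on its inputs to bit patterns on its outputs, which maps the uniform law to the uniform law. No input or output of a free gate passes a free gate.
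\end{enumerate}
\end{definition}

Given random bits $\xi_e$ indexed by the wires and a cut $t$, let $\xi_t$ be the family of bits on the wires live at $t$, and put $\G_t=\sigma(\xi_s:s\le t)$.

\begin{definition}
The family $\xi=(\xi_e)$ is a run of the circuit if
\begin{enumerate}
\item[(R1)] for every cut $t$, the bits in $\xi_t$ are independent and fair, and
\item[(R2)] for every rigid gate $g$, the conditional law of its outputs given $\G_{a_g}$ is $\kappa_g$ applied to its inputs.
\end{enumerate}
The run is Markov at a cut $t$ if $\G_t$ and $(\xi_s)_{s\ge t}$ are conditionally independent given $\xi_t$. It is a Markov run if it is Markov at every cut.
\end{definition}

A bit drawn fairly and independently of everything before is called \emph{fresh}.

\begin{lemma}\label{lem:runs}
Every circuit has a run.
\end{lemma}

\begin{proof}
Enumerate the rigid gates. Let the first $n$ of them act by their kernels, in the order of time. Put fresh bits on all wires that are not outputs of these gates. The resulting family satisfies (R1), and it satisfies (R2) for the first $n$ gates. Both conditions are linear equations between probabilities of cylinder sets. So any weak limit point as $n\to\infty$ is a run.
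\end{proof}

\subsection{Blocks}

A circuit can be rescaled to a subinterval and used as a \emph{block} of a larger circuit. There are then no other gates in this subinterval, and finitely many further wires pass it. When we describe a circuit by a finite list of gates and blocks, they share the time interval equally. Gates are rigid unless we say otherwise.

A \emph{one-bit circuit} has one input and one output. It \emph{flips} if the two differ. It is \emph{$\eps$-faithful} if it flips with probability at most $\eps$ in every Markov run. It is \emph{$\eps$-noisy} if this probability is within $\eps$ of $1/2$ in every Markov run. A circuit is \emph{determinate} if it has no free gates and, in law, exactly one Markov run.

\begin{lemma}\label{lem:block}
Let $C$ be a block, starting at time $s$, of a circuit with a Markov run.
\begin{enumerate}
\item[(i)] If $C$ is a one-bit circuit, then $\P(C\text{ flips}\mid\G_s)$ is almost surely the flip probability of some Markov run of $C$.
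\item[(ii)] If $C$ is determinate, then the law of its wires given $\G_s$ is the law of its Markov run given the inputs.
\end{enumerate}
A finite series of determinate blocks and rigid gates is determinate.
\end{lemma}

\begin{proof}
The wires that pass the block are part of $\xi_t$ for every cut $t$ of the block. So (R1), (R2) and the Markov property persist when we condition on their values, and we obtain a Markov run of $C$. By the Markov property at $s$, conditioning on $\G_s$ amounts to conditioning on the passing wires and the inputs of $C$. This proves (ii). It also proves (i): in a run of a one-bit circuit the input and the output are both fair, so the flip is independent of the input.

For a finite series, uniqueness follows from (ii). For existence, note that Markov runs on two adjacent intervals have the same uniform law at the common cut. Gluing them conditionally independently at that cut gives a Markov run.
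\end{proof}

\subsection{Switches, amplifiers and ladders}

Let $C$ be a one-bit circuit. All gates below preserve the uniform law.

The \emph{switch} $S(C)$ has two inputs and two outputs. Its first gate draws a fresh bit $b$ and swaps the two inputs if $b=1$. Then $b$ is sent through $C$, which returns $b'$. The last gate swaps the two bits if $b'=1$ and discards $b'$. Thus \emph{$S(C)$ swaps its inputs if $C$ flips, and leaves them in place otherwise}.

Let $n\ge2$ be a power of two. We store elements of $\Z/2n\Z$ in binary on several wires. The \emph{amplifier} $A_n(C)$ is the following one-bit circuit. Its first gate turns the input $b$ into the counter $c=nb+j\in\Z/2n\Z$, where $j$ is uniform on $\{0,\dots,n-1\}$, and draws a fresh sign $\sigma\in\{\pm1\}$. Then come $n$ rounds. In each round a gate replaces $c$ by $c+\sigma$, and $\sigma$ is then sent through a copy of $C$. The last gate outputs the leading bit of $c$.

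\begin{lemma}\label{lem:amp}
Consider a Markov run of $A_n(C)$. If $C$ is $\eta$-faithful, the flip probability is at least $1-n\eta$. If $C$ is $\eta$-noisy, it is at most $n^{-1/2}+n\eta$.
\end{lemma}

\begin{proof}
Let $c_0$ be the initial counter and let $\sigma_1,\dots,\sigma_n$ be the signs that are added. We use Lemma \ref{lem:block}(i). In the first case all signs agree with probability at least $1-n\eta$. Then the counter moves by $\pm n$ and its leading bit changes. In the second case the law of $(c_0,\sigma_1,\dots,\sigma_n)$ is $n\eta$-close to the uniform law. Under the uniform law the leading bit changes with probability $\E|\sigma_1+\dots+\sigma_n|/n\le n^{-1/2}$.
\end{proof}

A \emph{ladder} is a one-bit circuit made of blocks in the order
\[
D_1,\ D_2,\ D_3,\ \dots\qquad\dots,\ U_3,\ U_2,\ U_1 .
\]
The block $D_i$ occupies $[\frac12-2^{-i},\frac12-2^{-i-1}]$, and $U_i$ occupies the mirror image of this interval about $1/2$. The block $D_i$ has the input $x_{i-1}$ and the outputs $x_i,m_i$. The block $U_i$ has the inputs $x'_i,m_i$ and the output $x'_{i-1}$. The input of the ladder is $x_0$ and its output is $x_0'$. The cut $1/2$ is the \emph{bottom} of the ladder. The wires live at the bottom are exactly $m_1,m_2,\dots$

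\begin{lemma}\label{lem:ladder}
\begin{enumerate}
\item[(i)] If all $D_i$ and $U_i$ are determinate, then so is the ladder.
\item[(ii)] Suppose that in a Markov run the conditional law of $m_i$, given the past at the start of $D_i$, is $\eps_i$-close to the fair law for every $i$. Then the flip probability is within $\sum_i\eps_i$ of $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i): In a Markov run, Lemma \ref{lem:block} determines the law of the wires of $D_1,\dots,D_N$ for every $N$. It also determines the law of the wires of $U_N,\dots,U_1$, because the live wires $x'_N,m_1,\dots,m_N$ at the start of $U_N$ are uniform. Letting $N\to\infty$, we obtain the laws on $[0,1/2]$ and on $[1/2,1]$. The Markov property at the bottom then fixes the joint law. Conversely, these finite pieces are consistent in $N$. By Kolmogorov's theorem they define Markov runs on the two halves, in both of which $(m_i)$ is uniform. We glue them at the bottom.

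Item (ii): The law of $(x_0,m_1,m_2,\dots)$ is $\sum_i\eps_i$-close to the uniform law. By the Markov property at the bottom, the conditional law of $x_0'$ given this sequence is a kernel that depends only on $(m_i)$. Under the uniform law, any such kernel produces a bit that is independent of $x_0$.
\end{proof}

\section{The peacock of a circuit}\label{sec:embed}

Fix a circuit $C$. We encode the live bits in the first coordinate of a point of the plane. The second coordinate, the \emph{height}, increases at every gate. Each move is compensated by a rare jump to the horizontal axis, where the particle stays.

\subsection{Construction}\label{ss:construction}

Choose $\delta_g>0$ with $\sum_g\delta_g=1$. Enumerate the wires so that the inputs and outputs of a free gate come after the wires that pass it. This is possible because the latter are finite in number and are not attached to free gates. Along this enumeration choose weights $w_e>0$ so small that the following holds, where $\eta_g$ is the total weight of the inputs and outputs of $g$:
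\begin{itemize}
\item the first weight is at most $1/4$, and each further weight is at most a quarter of the preceding one;
\item $\eta_g\le\delta_g$ for every gate $g$;
\item $\lambda_g:=2\eta_g/\delta_g\le w_e/4$ whenever $e$ passes a free gate $g$.
\end{itemize}
By the first condition, any two families of bits satisfy
\begin{equation}\label{eq:sep}
\xi_e\ne\xi'_e\quad\Longrightarrow\quad\Big|\sum_{f}w_f\xi_f-\sum_fw_f\xi'_f\Big|\ge\tfrac23w_e .
\end{equation}
For a run $\xi$ and a cut $t$ put
\[
h_t=1+\sum_{b_g\le t}\delta_g\in[1,2],\qquad P_t=\Big(\sum_{e\text{ live at }t}w_e\xi_e,\ h_t\Big).
\]
Then $P_t$ determines $\xi_t$. Moreover $|P_{b_g}-P_{a_g}|\le\sqrt2\,\delta_g$, and absolute convergence gives $P_t=P_0+\sum_{b_g\le t}(P_{b_g}-P_{a_g})$.

Each gate gets a random time $\theta_g$. If $g$ is free, $\theta_g$ is uniform in $I_g$. If $g$ is rigid, we split $I_g$ into equal intervals $I_g^{uv}$, one for each pair of an input pattern $u$ and an output pattern $v$. Then $\theta_g$ is uniform in the interval indexed by the patterns that occur in the run. Let also $H\ge1$ satisfy $\P(H\ge h)=1/h$ for $h\ge1$. All these auxiliary draws are independent of each other and of $\xi$.

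The process $X^\xi$ starts at $P_0$ and moves only by jumps at the times $\theta_g$. Write $h=h_{a_g}$ and $h'=h_{b_g}$. If $H\ge h'$, the process jumps at $\theta_g$ from $P_{a_g}$ to $P_{b_g}$. If $h\le H<h'$ and $g$ is rigid, it jumps from $P_{a_g}$ to
\[
R_g=\frac{h'P_{a_g}-hP_{b_g}}{h'-h},
\]
a point of height zero, and never moves again. We then say that it \emph{dies} in $g$. Almost surely it either dies in some gate or has $H>2$.

For a free gate we change the landing point. Let $p$ be the weighted sum of the passing bits, and call $[p-\lambda_g,p+\lambda_g]$ the \emph{cell} of $p$. The first coordinates of $P_{a_g}$, $P_{b_g}$ and $R_g$ lie in this cell. By \eqref{eq:sep}, different values of the passing bits give disjoint cells. A particle that dies in $g$ lands at one of the points $(p\pm\lambda_g,0)$, chosen at random with mean $R_g$.

A family $(C^z)$ of circuits, indexed by a topological space, is \emph{local} if only the kernels depend on $z$ and each kernel is locally constant in $z$. For such a family we use the same $\delta_g$ and $w_e$ for all $z$.

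\begin{lemma}\label{lem:forward}
\begin{enumerate}
\item[(i)] $X^\xi$ is a c\`adl\`ag martingale. Its marginals form a peacock $\mu^C\in\PP^2$ that does not depend on the run.
\item[(ii)] If $\xi$ is Markov at a cut, so is $X^\xi$. If $\xi$ is Markov at $a_g$ and at $b_g$, then $X^\xi$ is Markov at every $t\in I_g$.
\item[(iii)] For a local family, $z\mapsto\mu^{C^z}$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i): Condition on $\xi$ and on all $\theta_g$. A particle that reaches $g$ alive survives it with probability $h/h'$, and $\frac h{h'}P_{b_g}+(1-\frac h{h'})R_g=P_{a_g}$. So the jumps are martingale differences. They are absolutely summable, and the jump in $g$ has expected size $O(\delta_g)$. Hence $X^\xi$ is a c\`adl\`ag martingale. It takes values in $[-3,3]^2$ and has no fixed jump times.

The law of $X_t^\xi$ is the sum of a living part and of the parts that died in the various gates. For a rigid gate, (R1) and (R2) determine the law of $(P_{a_g},P_{b_g},\theta_g)$. For a free gate, $\theta_g$ is independent of $\xi$, and (R1) determines the laws of $P_{a_g}$ and $P_{b_g}$. It also determines $\E[R_g\mid p]$, and thus the law of the landing point. So all parts are determined by $C$.

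Item (ii): A dead particle has a constant future. At a cut $t$ the particle is alive if $H\ge h_t$, and then it is at $P_t$. On this event its past is a function of $\G_t$ and of the auxiliary draws of earlier gates. Its future is a function of $(\xi_s)_{s\ge t}$, $H$ and the later draws. This gives the first claim. For $t\in I_g$, the height of a living particle shows whether $\theta_g\le t$. If so, the particle is at $P_{b_g}$, the event $\{\theta_g\le t\}$ belongs to the past at $b_g$, and we use the Markov property at $b_g$. If not, the particle is at $P_{a_g}$, the event $\{\theta_g>t\}$ belongs to the future at $a_g$, and we use the Markov property at $a_g$.

Item (iii): Suppose that two circuits of the family have different kernels only at gates in a set $\Gamma$. At a time that is not interior to one of these gates, the marginals differ only in the mass that died in them, which is at most $\sum_\Gamma\delta_g$. Inside a gate $g$ the marginals move by $O(\delta_g)$. So the two peacocks are at distance $O(\sum_\Gamma\delta_g)$. Locally in $z$, the set $\Gamma$ avoids any given finite set of gates.
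\end{proof}

\subsection{Every Markov solution is a run}

Write $X=(Y,Z)$ for the canonical process. For a solution $\pi\in\MM(\mu^C)$, the height $Z$ is a non-negative martingale with $Z_0=1$ and $Z_1\in\{0,2\}$. Put
\[
\pi^*=\pi(\,\cdot\mid Z_1=2)=Z_1\cdot\pi .
\]
On $\F_t$ this measure has the density $Z_t$. At a cut, $Z_t\in\{0,h_t\}$.

\begin{proposition}\label{prop:converse}
Let $\pi\in\MM(\mu^C)$ be Markov. Then under $\pi^*$ there is a Markov run of $C$ such that $X_t=P_t$ almost surely, for every cut $t$. If $C$ is determinate, then $\mu^C$ has exactly one Markov solution.
\end{proposition}

\begin{proof}
Write $\mu=\mu^C$, and let $X^\xi$ be the martingale of some run.

\step{1} \emph{The process moves only in the gates.} For cuts $s<t$ we claim that
\begin{equation}\label{eq:sum}
X_t-X_s=\sum_{I_g\subset[s,t]}(X_{b_g}-X_{a_g})\qquad\text{in }L^2(\pi).
\end{equation}
By orthogonality of increments and \eqref{eq:L2}, the $L^2$ distance between the left side and a finite partial sum depends only on $\mu$. For $X^\xi$ this distance tends to zero, which proves the claim.

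\step{2} \emph{On a rigid gate, $X$ has the law of $X^\xi$.} Fix $s<t$ in one interval $I_g^{uv}$. All jumps of $X^\xi$ in this interval are parallel to one non-horizontal vector. Let $\ell\neq0$ be a linear form that vanishes on it. Then $\ell$ has the same law under $\mu_s$ and $\mu_t$, so the martingale property gives $\ell(X_s)=\ell(X_t)$ under $\pi$. A point is determined by the value of $\ell$ and its height.

On $I_g$ the height is a martingale with values in $\{0,h,h'\}$, so $0$ and $h'$ are absorbing. Hence particles at these two heights do not move. A particle at an atom $x$ of height $h$ either stays, or moves to one of the two points of heights $0$ and $h'$ on its line. No other particle can arrive at $x$, so it stays with probability $\mu_t(\{x\})/\mu_s(\{x\})$. The martingale property fixes the other two probabilities. Thus $\mu$ determines the law of $(X_s,X_t)$.

Since $\pi$ is Markov, its law on $I_g$ is determined. The process $X^\xi$ is also Markov on $I_g$: at height $h$ its past in $I_g$ is constant, and at the other heights its future in $I_g$ is constant. So the two laws agree.

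\step{3} \emph{On a free gate, a surviving particle stays in its cell.} Let $q\in\R$ lie in no cell of $g$. The first coordinate of $X^\xi$ does not cross $q$ during $I_g$. So $|y-q|$ has the same integral under $\mu_{a_g}$ and $\mu_{b_g}$. Equality in Jensen's inequality gives $(Y_{a_g}-q)(Y_{b_g}-q)\ge0$ under $\pi$. It remains to take one $q$ between any two consecutive cells.

\step{4} \emph{Reading off the run.} The living part of $\mu_t$ at a cut $t$ is $h_t^{-1}\Law(P_t)$. So under $\pi^*$ the variable $X_t$ has the law of $P_t$, and it encodes independent fair bits $\xi^t_e$ on the live wires. By Steps 2 and 3, no gate changes the bits that pass it, and $|Y_{b_g}-Y_{a_g}|\le\delta_g$.

Let $e$ be live at the cuts $s<t$. Choose finitely many gates in $[s,t]$ such that the $\delta_g$ of the others add up to less than $\frac23w_e$. The bit on $e$ does not change across the chosen gates. By \eqref{eq:sum} and \eqref{eq:sep} it does not change between them. Hence $\xi_e^s=\xi_e^t$ almost surely. This defines one bit for each wire, and (R1) holds.

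Let $g$ be rigid. By Step 2 and the Markov property, given $\F_{a_g}$, a living particle with input pattern $u$ survives with output pattern $v$ with $\pi$-probability $\kappa_g(u,v)h/h'$. Under $\pi^*$ this probability becomes $\kappa_g(u,v)$, which is (R2). Finally, $\pi^*$ is $\pi$ conditioned on an event that depends only on $X_1$. So it is Markov, and so is the run.

\step{5} \emph{Determinate circuits.} A Markov solution exists by Lemma \ref{lem:forward}. Let $\pi$ be any Markov solution and let $s<t$ be cuts. On $\{Z_t>0\}$ the law of $(X_s,X_t)$ is $h_t^{-1}$ times the law of $(P_s,P_t)$ in the unique Markov run. On $\{Z_s=0\}$ we have $X_t=X_s$, by Steps 1 and 2. In the remaining case the particle dies in some gate $g$ in $[s,t]$, by \eqref{eq:sum}, and then $X_t=X_{b_g}$. The law of $(X_s,X_{b_g})$ on this event is determined by the law of $(X_s,X_{a_g})$ on $\{Z_{a_g}>0\}$ and by Step 2. So the transition probabilities between cuts are determined. All others are compositions of these with transitions inside gates.
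\end{proof}

\section{Markov solutions compute Borel sets}\label{sec:borel}

\begin{proposition}\label{prop:compute}
Let $B\subset\{0,1\}^\N$ be Borel and $\eps>0$. There is a local family $(C^z)_{z\in\{0,1\}^\N}$ of determinate one-bit circuits, with countably many cuts, such that the flip probability in the Markov run of $C^z$ is within $\eps$ of $1_B(z)$ for all $z$.
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the class of sets for which this holds for every $\eps>0$. A clopen set $B$ is in $\mathcal B$: take a single gate that negates its input if $z\in B$ and copies it otherwise. The class is stable under complements, since we can append a gate that negates the output. It remains to show that it is stable under countable unions.

Let $B=\bigcup_iB_i$ with $B_i\in\mathcal B$, and let $\eta>0$. Choose a family $(C_i^z)$ for $B_i$ with accuracy $2^{-i}\eta$. Let $L^z$ be the ladder with the following blocks.
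\begin{itemize}
\item $D_i$ draws a fresh bit and applies the switch $S(C_i^z)$ to the pair formed by $x_{i-1}$ and this bit. The result is $(x_i,m_i)$.
\item $U_i$ applies another copy of $S(C^z_i)$ to $(x_i',m_i)$. It outputs the first bit as $x'_{i-1}$ and discards the second.
\end{itemize}
By Lemmas \ref{lem:block} and \ref{lem:ladder}(i), $L^z$ is determinate. Given the past, each of the two switches with index $i$ swaps with a probability within $2^{-i}\eta$ of $1_{B_i}(z)$.

Suppose that $z\notin B$. Given the past, $m_i$ is the fresh bit of $D_i$ except with probability $2^{-i}\eta$. By Lemma \ref{lem:ladder}(ii), $L^z$ is $\eta$-noisy.

Suppose that $z\in B$, and let $i$ be minimal with $z\in B_i$. With probability at least $1-2\eta$, the two switches with index $i$ swap and those with smaller index do not. On this event
\[
x_0=x_{i-1}=m_i=x'_{i-1}=x_0' .
\]
So $L^z$ is $2\eta$-faithful.

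The circuits $C^z=A_n(L^z)$ are determinate, have countably many cuts and form a local family. By Lemma \ref{lem:amp}, their flip probability is within $n^{-1/2}+2n\eta$ of $1_B(z)$. Choose first $n$ large and then $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Take the family from Proposition \ref{prop:compute} and put $\mu^z=\mu^{C^z}$. This is continuous in $z$ by Lemma \ref{lem:forward}. By Proposition \ref{prop:converse}, $\mu^z$ has exactly one Markov solution $\pi^z$. Let $w$ and $w'$ be the weights of the input and of the output, and define
\[
\phi(X_0,X_1)=Z_1\,(Y_0/w-Y_1/w')^2 .
\]
Then $\E_{\pi^z}[\phi]$ is the expectation of $(Y_0/w-Y_1/w')^2$ under $(\pi^z)^*$. This is the flip probability of $C^z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noselect}]
The space $\mathcal P(Q\times Q)$ has a countable base. So there is a countable ordinal $\alpha$ such that all preimages of open sets under $\Phi$ are in $\mathbf\Sigma^0_\alpha$. By (D1), choose a Borel set $B\notin\mathbf\Sigma^0_\alpha$, and apply Theorem \ref{thm:universal} with $\eps=1/4$. The set
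\[
\Big\{z:\int\phi\de\Phi(\mu^z)>\tfrac12\Big\}
\]
is in $\mathbf\Sigma^0_\alpha$, so it differs from $B$ at some point $z$. At this point $\Phi(\mu^z)\ne\Law_{\pi^z}(X_0,X_1)$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:methods} and \ref{cor:intro}]
By (D2) there is a Borel map $\Psi:\PP^d\to\LL$ with $\Psi(\mu)\in\mathcal R_\mu$ whenever $\mathcal R_\mu\ne\emptyset$. Corollary \ref{cor:methods} follows from Theorem \ref{thm:noselect}, applied to $\mu\mapsto\Law_{\Psi(\mu)}(X_0,X_1)$.

For Corollary \ref{cor:intro} and for (a) in Section \ref{ss:methods}, take $\mathcal R_\mu=\mathcal K\cap\MM(\mu)$. The set $\mathcal R$ is closed in the first case, and Borel with at most one point in each section in the second. For (b), let $\mathcal R_\mu$ be the set of limit points of $(\Phi_n(\mu))_n$. For (c), let it be the non-empty compact set of minimizers. Here $\mathcal R$ is Borel because, by (D2), the set of $\mu$ with $\min_{\MM(\mu)}J(\mu,\cdot)\le q$ is Borel for every $q$.
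\end{proof}

\section{Strong Markov solutions detect infinite branches}\label{sec:strong}

In this section we prove Theorem \ref{thm:nocriterion}. Its last assertions follow from (i), (ii) and (D3).

We build a circuit in which one bit emerges from arbitrarily small scales at time zero. An $\bar\F$-Markov solution has to refresh this bit infinitely often. It can do so only if certain ladders transmit information. A ladder can transmit only if one of the ladders nested in it does, and the nesting follows the tree.

\subsection{The circuit of a tree}

Fix a tree $T$. For finite sequences $\beta$ of positive integers we define one-bit circuits $L(\beta,\eta)$ and $V(\beta,\eps)$ in terms of each other. We write $\beta i$ for $\beta$ followed by $i$. Every free gate is flanked by two rigid gates that copy its inputs and its outputs, so that its own wires pass no gate.

The \emph{ladder} $L(\beta,\eta)$ has the following blocks.
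\begin{itemize}
\item $D_i$ starts with a free gate that has the input $x_{i-1}$ and two outputs, $x_i$ and a side bit. The side bit is sent through $V(\beta i,2^{-i}\eta)$, and the result is $m_i$.
\item $U_i$ is a free gate with the inputs $x_i',m_i$ and the output $x'_{i-1}$.
\end{itemize}

For the \emph{valve} $V(\beta,\eps)$, choose a power of two $M\ge\max(2,1/\eps)$. Consider the random walk on $\Z/2M\Z$ whose steps are differences of two independent fair bits. Choose $N\geq 1$ so that after $N$ steps it is $\eps/2$-close to uniform. The valve works as follows.
\begin{itemize}
\item The first gate turns the input $b$ into the counter $c=Mb+j\in\Z/2M\Z$, with $j$ uniform on $\{0,\dots,M-1\}$.
\item Then come $N$ rounds. In each round a gate draws a fresh bit $\rho$ and adds it to $c$. The bit $\rho$ is sent through a copy of $L(\beta,\eps/2N)$, which returns $\rho'$. A gate subtracts $\rho'$ from $c$ and discards $\rho'$.
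\item The last gate outputs the leading bit of $c$ if $\beta\in T$. It outputs a fresh bit if $\beta\notin T$.
\end{itemize}

The nesting is infinite, and the circuit consists of all gates that appear at some finite depth. Their union is dense, because the lengths of nested blocks tend to zero. Only finitely many wires are live at the endpoints of each gate.

Choose powers of two $n_k\geq 2$ and $\eta_k>0$ with $n_k^{-1/2}+n_k\eta_k\le2^{-k-2}$ for $k\ge1$. The circuit $C^T$ has no input. It consists of the one-bit blocks $\dots,K_2,K_1$, where $K_k$ occupies $[2^{-k},2^{-k+1}]$ and has the input $y_k$ and the output $y_{k-1}$. The block $K_k$ draws a fresh bit, applies the switch
\[
S\big(A_{n_k}(L(\emptyset,\eta_k))\big)
\]
to the pair formed by $y_k$ and this bit, and keeps the first bit of the result. So $y_{k-1}$ is the fresh bit if the amplifier flips, and $y_{k-1}=y_k$ otherwise.

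The family $(C^T)$ is local. By Lemmas \ref{lem:runs} and \ref{lem:forward}, $\mu^T:=\mu^{C^T}$ is well defined and continuous in $T$.

The parameters $\eps$ of the outermost valves add up to $\sum_kn_k\eta_k<\infty$. The parameters of the valves directly inside $V(\beta,\eps)$ add up to $\eps/2$. Hence
\begin{equation}\label{eq:summable}
\sum_{\text{all valves in }C^T}\frac1M<\infty .
\end{equation}

\subsection{Trees without an infinite branch}

\begin{lemma}\label{lem:noisy}
If $T$ has no infinite branch, then every $V(\beta,\eps)$ is $\eps$-noisy and every $L(\beta,\eta)$ is $\eta$-noisy.
\end{lemma}

\begin{proof}
Suppose that all valves labelled $\beta i$, $i\in\N$, satisfy the claim. By Lemmas \ref{lem:block}(i) and \ref{lem:ladder}(ii), so do the ladders labelled $\beta$. It therefore suffices to treat the valves.

For $\beta\notin T$ the output is fresh and the claim is clear. For $\beta\in T$ we use induction on the well-founded tree $T$, so we may assume that $L(\beta,\eps/2N)$ is $\eps/2N$-noisy. By Lemma \ref{lem:block}(i), the joint law of the initial counter and of all $\rho,\rho'$ is $\eps/2$-close to uniform. Under the uniform law the counter performs the random walk above, and the flip probability is within $\eps/2$ of $1/2$.
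\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nocriterion}(ii)]
Suppose that $\pi\in\MM(\mu^T)$ is $\bar\F$-Markov. Proposition \ref{prop:converse} gives a Markov run under $\pi^*$. By Lemmas \ref{lem:noisy}, \ref{lem:amp} and \ref{lem:block}(i), the amplifier in $K_k$ flips with probability at most $2^{-k-2}$. Hence
\[
\pi^*(y_k=y_0\text{ for all }k)\ge3/4 .
\]
The bit $y_k$ is a Borel function of $X_{2^{-k}}$, which we set to zero on dead particles. So $y_\infty=\limsup_ky_k$ is $\bar\F_0$-measurable. Since $X_0=(0,1)$ is deterministic, the $\bar\F$-Markov property makes $y_\infty$ independent of $X_1$ under $\pi$, and hence under $\pi^*$. But under $\pi^*$ the bit $y_0$ is fair and is a function of $X_1$. So $\pi^*(y_\infty=y_0)=1/2$, a contradiction.
\end{proof}

\subsection{Trees with an infinite branch}

\begin{proof}[Proof of Theorem \ref{thm:nocriterion}(i)]
Fix an infinite branch of $T$. Call a ladder or a valve in $C^T$ \emph{open} if its label is an initial segment of the branch, and \emph{idle} otherwise. The outermost ladders are open. An open ladder has exactly one index $i$ whose valve is open, and an open valve contains only open ladders. Everything inside an idle ladder or valve is idle.

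\step{1} \emph{We construct a run.} Give every gate its own independent fair bits, to be used as fresh bits. In an open ladder whose open valve has index $i$, let the free gates copy bits so that
\[
x_0=\dots=x_{i-1}=\text{side bit of }D_i,\qquad m_i=x'_{i-1}=\dots=x_0' .
\]
Let all other outputs of free gates, in open and in idle ladders, be fresh bits.

These rules refer to ever deeper blocks. To define the wires, we declare that an open ladder outputs its input, and that an idle ladder outputs the fresh bit of its block $U_1$. The amplifiers then always flip, so each $K_k$ outputs its fresh bit. By induction on the depth, every wire is now a function of the fresh bits drawn up to its starting time.

The declarations are consistent with the rules. This is clear for idle ladders. In an open valve we have $\rho'=\rho$ in every round, and the label is in $T$, so the valve outputs its input. Hence in an open ladder $m_i=x_0$, and $x'_0=x_0$.

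Thus (R2) holds. Each gate and each block transforms uniform inputs into uniform outputs using only its own fresh bits. By induction on the depth, (R1) holds at all endpoints of gates. It then holds at every cut, because finitely many wires that are live at a cut are all live at the latest of their starting times.

An endpoint $s$ of a gate is interior to only finitely many nested blocks. Completing these blocks from the inside out shows that all later wires are functions of $\xi_s$ and of the fresh bits drawn after $s$. So the run is Markov at $s$. Let $X=X^\xi$. By Lemma \ref{lem:forward}, $X$ solves $\mu^T$ and is Markov at every time in $\bigcup_gI_g$.

\step{2} \emph{We reduce \eqref{eq:strong} to a comparison of two samples.} Fix $r$ and a bounded Borel function $f$. For $s<r$ in $\bigcup_gI_g$ we have $\E[f(X_r)\mid\F_s]=F_s(X_s)$. Here $F_s=f$ at points of height zero, and at the finitely many living states $F_s$ is the elementary conditional expectation. Let $\mathbb S\subset\bigcup_gI_g$ be countable and dense, and let it contain all endpoints of gates. By martingale regularization \cite[Chapter II, \S2]{RY99}, the c\`adl\`ag version $W$ of $\E[f(X_r)\mid\bar\F_t]$ satisfies almost surely
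\begin{equation}\label{eq:reg}
W_t=\lim_{s\downarrow t,\ s\in\mathbb S}F_s(X_s)\qquad\text{for all }t<r .
\end{equation}

Call a valve \emph{critical} if its first gate draws $j=M-1$. By \eqref{eq:summable} and the Borel--Cantelli lemma, almost surely only finitely many valves are critical. The underlying probability space is standard Borel. Let $\Omega_0$ be a Borel set of full measure on which this property and \eqref{eq:reg} hold, and on which the particle either dies in a gate or has $H>2$. We claim that
\begin{equation}\label{eq:compare}
\omega,\omega'\in\Omega_0,\quad t<r,\quad X_t(\omega)=X_t(\omega')\qquad\Longrightarrow\qquad W_t(\omega)=W_t(\omega').
\end{equation}
Given this, the remark after (D4) yields a Borel function $G$ with $W_t=G(t,X_t)$ on $\Omega_0$ for all $t<r$. We put $G(r,\cdot)=f$, and optional stopping gives \eqref{eq:strong}.

\step{3} \emph{We prove \eqref{eq:compare}.} If the two particles are dead at $t$, or if $t\in[a_g,b_g)$ for some gate, both paths are constant on a right neighbourhood of $t$. Then \eqref{eq:reg} gives the claim.

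Otherwise $t$ is a cut, $\xi_t(\omega)=\xi_t(\omega')$, and both particles stay alive for some time after $t$. We shall find endpoints of gates $t<s_k\le s_k'$ with $s_k'\to t$, such that the conditional law of $\xi_{s'_k}$ given $\xi_{s_k}$ is the same at $\omega$ and at $\omega'$. This suffices. Indeed, the particle survives from $s_k$ to $s_k'$ with probability $h_{s_k}/h_{s'_k}$, independently of the run, so
\[
\big|F_{s_k}(X_{s_k}(\omega))-F_{s_k}(X_{s_k}(\omega'))\big|\le2\|f\|_\infty\big(1-h_{s_k}/h_{s_k'}\big)\longrightarrow0 .
\]
Descend through the blocks whose half-open time intervals contain $t$. As we never arrive at a gate, one of four cases occurs.
\begin{itemize}
\item \emph{$t=0$.} Let $[s_k,s_k']$ be the interval of $K_k$. This block outputs a fresh bit, and no wire passes it.
\item \emph{$t$ is the bottom of a ladder.} Let $[s_k,s'_k]$ be the interval of its block $U_k$. For large $k$ this block outputs a fresh bit. The wires that pass it are live at $t$, so they agree at $\omega$ and $\omega'$.
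\item \emph{$t$ lies in infinitely many nested idle ladders.} Let $[s_k,s_k']$ be the interval of the block $U_1$ of the $k$-th of them. Again the output is fresh, and the passing wires are live at $t$.
\item \emph{$t$ lies in infinitely many nested open valves $V_1,V_2,\dots$} Let $s_k=s_k'$ be the end of $V_k$. For large $k$, the valve $V_k$ is critical for neither sample. Since $t$ lies in one of its ladders, its counter is live at $t$ and equals $Mb+j+\rho$, where $b$ is the input of $V_k$ and $j+\rho<M$. So $b$ is the leading bit of the counter and is the same at $\omega$ and $\omega'$. The valve outputs $b$, and the wires that pass it are live at $t$. Hence $\xi_{s_k}(\omega)=\xi_{s_k}(\omega')$.
\end{itemize}
This proves \eqref{eq:compare}, and $X$ is strong Markov.
\end{proof}

\section{Curves in Wasserstein space}\label{sec:curves}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
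Let $(C^z)$ be a family as in Proposition \ref{prop:compute}. Define $P_t$ as in Section \ref{ss:construction}, but choose each $\delta_g$ at most as large as the length of the intervals $I_g^{uv}$, and drop the requirement $\sum_g\delta_g=1$. Given the Markov run of $C^z$, let $X^z_t=P_t$ at the cuts. In the gate $g$, let $X^z$ move from $P_{a_g}$ to $P_{b_g}$ at constant speed during the interval $I_g^{uv}$ indexed by the patterns that occur, and let it rest otherwise.

The paths are $\sqrt2$-Lipschitz, so the marginals form a curve $\nu^z\in\mathsf C^2$. At the cuts this curve does not depend on $z$. In the gate $g$ it depends only on $\kappa_g$ and moves by at most $\sqrt2\delta_g$. So $z\mapsto\nu^z$ is continuous. The process $X^z$ is Markov by the argument of Lemma \ref{lem:forward}(ii), since during a move its position determines both $\xi_{a_g}$ and $\xi_{b_g}$.

Let $X$ be any Markov representation of $\nu^z$. In the interior of $I_g^{uv}$, the curve $\nu^z$ consists of finitely many atoms of constant mass that move along disjoint continuous trajectories. A continuous path follows one of them, so the law of $X$ on $I_g^{uv}$ is determined. By the Markov property, $X$ has the law of $X^z$ on $I_g$. Since the paths are absolutely continuous and the cuts are countable, $X_t-X_s$ is the sum of the increments over the gates in $[s,t]$, for any cuts $s<t$. As in Step 4 of the proof of Proposition \ref{prop:converse}, $X$ therefore encodes a Markov run of $C^z$, and $X$ is the above function of this run. As $C^z$ is determinate, $X$ has the law of $X^z$.

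The flip probability is the expectation of the polynomial $(Y_0/w-Y_1/w')^2$ in the endpoints. We conclude as in the proof of Theorem \ref{thm:noselect}.
\end{proof}

\end{document}
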